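\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\UR}{\mathrm{U}^R_q(\widehat{\g})}
\newcommand{\UX}{\mathrm{U}^{\mathrm{ext}}_q(\widehat{\g})}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sk}{\mathsf{k}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Representations of Quantum Affine Algebras\\ of Types $B$, $C$ and $D$ from the $RLL$ Relations}
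\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Jing, Liu and Molev which classifies the finite-dimensional irreducible representations of the orthogonal and symplectic quantum affine algebras in the $R$-matrix realization. The proof does not use the Drinfeld presentation, Gaussian generators, a Poincar\'e--Birkhoff--Witt theorem for these algebras, or an earlier classification of their representations, even in rank one.
\end{abstract}

\section{Introduction}

A finite-dimensional irreducible representation of a quantum affine algebra is determined, up to a twist by signs, by a tuple of polynomials. This description originates in the work of V.~Tarasov~\cite{T} and V.~Drinfeld~\cite{D}. It was proved for all simple Lie algebras by V.~Chari and A.~Pressley \cite{CP91,CP,CP95} in terms of Drinfeld's generators.

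The same algebras can be defined by $RLL$ relations \cite{RS,FRT}. In type $A$, L.~Gow and A.~Molev~\cite{GM} derived the classification from these relations. D.~Arnaudon, A.~Molev and E.~Ragoucy~\cite{AMR} did so for the orthogonal and symplectic Yangians, with the help of a Poincar\'e--Birkhoff--Witt theorem, low rank isomorphisms and Tarasov's theorem.

For the quantum affine algebras of types $B$, $C$ and $D$, the classification in the $R$-matrix realization is due to N.~Jing, M.~Liu and A.~Molev \cite[Theorem~3.11]{JLM}. Their proof has three ingredients: the isomorphism with the Drinfeld presentation, which is the subject of the two long papers \cite{JLMC,JLMBD}; a calculation showing that this isomorphism respects the triangular decomposition; and the Chari--Pressley theorem, including the existence of fundamental representations.

We prove the whole theorem without these three ingredients. Two arguments take their place. First, we apply the Gauss decomposition to the numerical matrix $R(u,v)$ instead of the generator matrix. The resulting Lemma~\ref{lem:gauss} is elementary linear algebra. It gives the highest vector, the spanning by lowering operators and the reduction of rank. Second, two coefficients of the $RLL$ relation say that $L(u)$ intertwines certain sums of $q$-commuting operators. We exponentiate these relations and take one matrix element, which is the difference equation for the Drinfeld polynomial (Proposition~\ref{prop:pol}). This treats long and short roots, and both series $L^\pm(u)$, together. Fundamental representations can then be recognized from their ordinary weights, so their parameter series need not be computed.

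The necessary conditions are derived from the defining relations alone. For existence we quote the Yang--Baxter equation, crossing symmetry and textbook facts on the finite type quantum group $\mathrm U_q(\oa_N)$. They are stated as (F1) and (F2) in Section~\ref{sec:fund}.

Several ideas come from earlier work. The plan of reducing the rank and then tensoring fundamental representations is that of~\cite{AMR}; see also \cite[Section~3.2]{HL} for restriction to a top eigenspace. Lemma~\ref{lem:gauss} is in the spirit of the triangular factorizing twists of~\cite{MS}. The expression of the Drinfeld polynomial through the vectors $E^mF^m\ze$ goes back to~\cite{CP91}, where it comes from straightening identities for Drinfeld generators; see \cite[Section~5]{GTL} for a generating series form of such identities and \cite{GI} for a Yangian version. Lemma~\ref{lem:wedge} is the fusion procedure of~\cite{KRS}. The spinor $L$-operator of Lemma~\ref{lem:spin} appears in \cite[Section~2.3]{R}, where it is attributed to a manuscript of N.~Guay, V.~Regelskis and C.~Wendlandt on these algebras and their representations, which we have not seen. We verify it by a quadratic characteristic identity, as is done for Yangians in~\cite{IKK}.

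\section{Quantum affine algebras of types $B$, $C$ and $D$}

\subsection{The $R$-matrix}

Our conventions agree with those of~\cite{JLM}. Let $q\in\CC^\times$ not be a root of unity, and fix $\log q$ to define its rational powers. Let $\g=\oa_N$ with $N\geq3$, or $\g=\spa_N$ with even $N\geq2$. Put $n=\lfloor N/2\rfloor$ and $a'=N+1-a$. Take orthonormal vectors $\ep_1,\dots,\ep_n$ and set $\ep_{a'}=-\ep_a$, so that $\ep_{n+1}=0$ for odd $N$. The simple roots are
\[
\alpha_i=\ep_{a_i}-\ep_{b_i},\qquad
(a_i,b_i)=\begin{cases}(n-1,n+1)&\text{for $i=n$ in type $D_n$},\\ (i,i+1)&\text{otherwise}.\end{cases}
\]
Let $\omega_1,\dots,\omega_n$ be the fundamental weights and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Thus $q_i=q$, except that $q_n=q^{1/2}$ in type $B_n$ and $q_n=q^2$ in type $C_n$.

For $a\leq n$ put $\bar a=N/2-a$ in the orthogonal case and $\bar a=n+1-a$ in the symplectic case, and extend by $\overline{a'}=-\bar a$. Put $\xi=q^{2-N}$ and $\xi=q^{-2-N}$ in the respective cases. Let $\varepsilon_a=-1$ if $\g$ is symplectic and $a>n$, and $\varepsilon_a=1$ otherwise. We abbreviate
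\[
\nu_a=\varepsilon_aq^{\bar a},\qquad \tau=q-q^{-1},\qquad \chi=\frac{u-v}{u-\xi v}.
\]
Let $e_a$ be the basis vectors of $\CC^N$ and $e_{ab}$ the matrix units. Define
\begin{gather}
P=\sum_{a,b}e_{ab}\ot e_{ba},\qquad Q=\sum_{a,b}\frac{\nu_b}{\nu_a}\,e_{ab}\ot e_{a'b'},\notag\\
R=\sum_{a,b}q^{(\ep_a,\ep_b)}e_{aa}\ot e_{bb}+\tau\sum_{a<b}e_{ab}\ot\Big(e_{ba}-\frac{\nu_b}{\nu_a}\,e_{a'b'}\Big),\notag\\
R(u,v)=(u-v)R+\tau vP-\tau\xi v\chi\,Q.\label{R}
\end{gather}
Writing $R(u,v)=\sum e_{ab}\ot r_{ab}(u,v)$, we have
\begin{equation}\label{entries}
\begin{aligned}
r_{ab}(u,v)&=\tau u\big(e_{ba}-\chi\,\nu_b\nu_a^{-1}e_{a'b'}\big)&&\text{for } a<b,\\
r_{ab}(u,v)&=\tau v\big(e_{ba}-\xi\chi\,\nu_b\nu_a^{-1}e_{a'b'}\big)&&\text{for } a>b,\\
r_{aa}(0,v)&=-v\,\textstyle\sum_bq^{-(\ep_a,\ep_b)}e_{bb}.
\end{aligned}
\end{equation}

We also need the matrix on $\CC^2\ot\CC^2$ given in the lexicographic basis by
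\begin{equation}\label{six}
R^{(p)}(u,v)=\begin{bmatrix}up-vp^{-1}&0&0&0\\0&u-v&(p-p^{-1})u&0\\0&(p-p^{-1})v&u-v&0\\0&0&0&up-vp^{-1}\end{bmatrix}.
\end{equation}
If $a<b$ and $\{a,b\}\cap\{a',b'\}=\varnothing$, then the rows and columns of $R(u,v)$ indexed by $\{a,b\}^2$ form a direct summand equal to $R^{(q)}(u,v)$. For $\g=\spa_2$, formula \eqref{R} gives
\[
R(u,v)=\frac{uq-vq^{-1}}{uq^2-vq^{-2}}\,R^{(q^2)}(u,v).
\]

\subsection{Defining relations}

The algebra $\UX$ is generated by the coefficients of the series $l^\pm_{ab}(u)=\sum_{m\geq0}l^\pm_{ab}[\mp m]u^{\pm m}$. We refer to these coefficients as the \emph{generators} and set $L^\pm(u)=\sum e_{ab}\ot l^\pm_{ab}(u)$. The relations say that $l^+_{ab}[0]=l^-_{ba}[0]=0$ for $a<b$, that $t_a:=l^+_{aa}[0]$ has inverse $l^-_{aa}[0]$, and that
\begin{equation}\label{RLL}
R(u,v)L_1(u)L_2(v)=L_2(v)L_1(u)R(u,v).
\end{equation}
Here the denominator is cleared, and $(L_1,L_2)$ carry any of the pairs of signs $(+,+)$, $(-,-)$, $(+,-)$. The algebra $\UR$ is the quotient by $L^\pm(u)DL^\pm(u\xi)^{\mathrm t}D^{-1}=1$, where $D=\diag[q^{\bar1},\dots,q^{\bar N}]$ and $e_{ab}^{\mathrm t}=\varepsilon_a\varepsilon_be_{b'a'}$. In entries, this relation reads
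\begin{equation}\label{unit}
\sum_k\nu_k\,l^\pm_{ak}(u)\,l^\pm_{b'k'}(u\xi)=\delta_{ab}\,\nu_a,
\qquad\text{that is,}\qquad L_2^\pm(u)L_1^\pm(u\xi)\,Q=Q.
\end{equation}
Tensor products are defined by the coproduct $l^\pm_{ab}(u)\mapsto\sum_kl^\pm_{ak}(u)\ot l^\pm_{kb}(u)$. Both algebras have the sign automorphisms
\begin{equation}\label{twist}
L^\pm(u)\mapsto \mathcal S^{\pm1}L^\pm(u),\qquad \mathcal S=\diag[\sigma_1,\dots,\sigma_N],\quad \sigma_a\sigma_{a'}=1,\quad \mathcal S^2\in\{1,-1\}.
\end{equation}

Let $L(u)$ be either of $L^\pm(u)$. The $(a,b)$ entry of \eqref{RLL} in the first tensor factor is
\begin{equation}\label{inter}
\Big(\sum_jr_{aj}(w,u)\ot l^+_{jb}(w)\Big)L(u)=L(u)\Big(\sum_jr_{jb}(w,u)\ot l^+_{aj}(w)\Big).
\end{equation}
For $a=b$ and $w=0$ it says that $r_{aa}(0,u)\ot t_a$ commutes with $L(u)$. Equivalently,
\begin{equation}\label{wt}
t_a\,l^\pm_{ij}(u)\,t_a^{-1}=q^{(\ep_a,\ep_i-\ep_j)}\,l^\pm_{ij}(u).
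\end{equation}

\section{Highest weight representations}

In this section all representations are those of $\UX$. They include the representations of $\UR$.

\begin{Definition}
We call $V$ a \emph{highest weight representation} with \emph{highest vector} $\ze\neq0$ and \emph{parameters} $\la_a^\pm(u)\in\CC[[u^{\pm1}]]$ if $\ze$ generates $V$ and
\[
l^\pm_{ab}(u)\,\ze=0\quad(a<b),\qquad l^\pm_{aa}(u)\,\ze=\la^\pm_a(u)\,\ze\quad(1\leq a\leq N).
\]
\end{Definition}

\subsection{Gauss decomposition of the $R$-matrix}

Fix integers $d_1\geq\dots\geq d_N$. Call a coefficient of $l^\pm_{ab}(u)$ \emph{raising} if $d_a>d_b$ and \emph{lowering} if $d_a<d_b$. Let $J$ be the linear span of the products $xy$ of two generators in which $x$ is lowering or $y$ is raising.

Group the basis vectors $e_i\ot e_j$ into blocks by the value of $(d_i,d_j)$, and order the blocks so that $d_i-d_j$ weakly decreases. All principal minors of $R(u,v)$ are nonzero, because $R(1,0)=R$ is invertible and is triangular in the lexicographic order. Hence over $\CC(u,v)$ we have
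\[
R(u,v)=R_-R_0R_+,
\]
where $R_0$ is invertible and block diagonal, and $R_-$, $R_+$ are block lower and upper unitriangular.

\begin{Lemma}\label{lem:gauss}
Let $\phi$ be a linear functional on $\UX$ vanishing on $J$. For any of the pairs of signs in \eqref{RLL}, put $A=\phi\big(L_1(u)L_2(v)\big)$ and $B=\phi\big(L_2(v)L_1(u)\big)$. Then $A$ is block upper triangular, $B$ is block lower triangular, and their block diagonal parts $A_0$, $B_0$ satisfy
\[
R_0A_0=B_0R_0,\qquad A=R_+^{-1}A_0R_+,\qquad B=R_-B_0R_-^{-1}.
\]
\end{Lemma}

\begin{proof}
We work over the fraction field of $\CC[[u,v]]$, $\CC[[u^{-1},v^{-1}]]$ or $\CC[[u,v^{-1}]]$, according to the signs. The entry $A_{ij,ab}=\phi\big(l_{ia}(u)l_{jb}(v)\big)$ vanishes unless $d_i\geq d_a$ and $d_j\leq d_b$. For $B$ both inequalities are reversed. This gives the triangularity. By \eqref{RLL},
\[
R_0\,\big(R_+AR_+^{-1}\big)=\big(R_-^{-1}BR_-\big)\,R_0.
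\]
The left side is block upper triangular and the right side is block lower triangular. So the two matrices in parentheses are block diagonal, and therefore equal $A_0$ and $B_0$.
\end{proof}

Except in Lemma~\ref{lem:red}, we take $d_a=n+1-a$ for $a\leq n$ and $d_{a'}=-d_a$. This sequence strictly decreases, so all blocks have size one. The lemma, applied to all $\phi$, has two consequences.
\begin{itemize}
\item[(a)] \emph{The commutator of any two diagonal generators lies in $J$.} Indeed, $A_0=B_0$.
\item[(b)] \emph{Any product of two generators is a linear combination of products $xy$ of two generators in which $x$ is lowering or $y$ is not lowering.} Indeed, if $\phi$ kills all such $xy$, then $A_0=B_0=0$, and so $A=B=0$.
\end{itemize}
Put $t_*=t_1^nt_2^{n-1}\cdots t_n$. By \eqref{wt}, conjugation by $t_*$ multiplies $l^\pm_{ab}(u)$ by $q^{d_a-d_b}$.

\begin{Proposition}\label{prop:hw}
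Every finite-dimensional irreducible representation is a highest weight representation. Every highest weight representation is spanned by the vectors $y_1\cdots y_r\ze$ with $r\geq0$ and lowering generators $y_j$.
\end{Proposition}

\begin{proof}
For the first claim, choose an eigenvalue $\theta$ of $t_*$ such that no $\theta q^m$ with $m\in\mathbb Z_{>0}$ is an eigenvalue. Its eigenspace $V_0$ is killed by the raising generators and preserved by the diagonal ones. Since $J$ maps $V_0$ into the sum of the other eigenspaces, the diagonal generators commute on $V_0$ by~(a). A common eigenvector is a highest vector.

For the second claim, let $t_*\ze=\theta\ze$. The span of the given vectors is $W=\bigoplus_{m\geq0}W_m$, where $t_*$ acts on $W_m$ by $\theta q^{-m}$ and $W_0=\CC\ze$. We show by induction on $m$ that every generator maps $W_m$ into $W$. This is clear for $m=0$. For $m>0$ it suffices to show that $xyw\in W$ for all generators $x,y$ and all $w\in W_k$ with $k<m$. By (b) we may assume that $x$ is lowering or $y$ is not lowering. The induction hypothesis gives $yw\in W$, which settles the first case. In the second case $yw\in W_0+\dots+W_k$, and the hypothesis applies once more.
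\end{proof}

Thus $\CC\ze$ is the top eigenspace of $t_*$, and the parameters depend only on the representation. Irreducible representations $V$, $\tilde V$ with equal parameters are isomorphic: the submodule generated by $(\ze,\tilde\ze)$ contains neither $(\ze,0)$ nor $(0,\tilde\ze)$, so it is the graph of an isomorphism.

Let $\ze^*$ be the functional with $\ze^*(\ze)=1$ which vanishes on the other eigenspaces of $t_*$. Then
\begin{equation}\label{co}
\ze^*\circ l^\pm_{ab}(u)=0\quad(a>b),\qquad \ze^*\circ l^\pm_{aa}(u)=\la_a^\pm(u)\,\ze^*.
\end{equation}

\subsection{Reduction of rank}

Let $\rho_{ab}$ be the coefficient of $e_{ab}\ot e_{a'b'}$ in $R(u,v)$. By \eqref{R} and \eqref{entries}, for $1<a,b<N$,
\begin{equation}\label{rho}
\rho_{11}=q^{-1}\chi\,(u-\xi q^2v),\qquad \rho_{1b}=-\tau u\chi\,\frac{\nu_b}{\nu_1},\qquad \rho_{a1}=-\tau\xi v\chi\,\frac{\nu_1}{\nu_a}.
\end{equation}

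\begin{Lemma}\label{lem:red}
Let $V$ be a highest weight representation, where $n\geq2$ and $\g\neq\oa_4$. On the eigenspace $V'$ of $t_1$ containing $\ze$, the series $l^\pm_{ab}(u)$ with $1<a,b<N$ define a representation of the extended algebra of the same type with $N$ replaced by $N-2$.
\end{Lemma}

\begin{proof}
These series preserve $V'$ by \eqref{wt}, and only \eqref{RLL} needs proof. Take $d=(1,0,\dots,0,-1)$ and $\phi(x)=\eta^*(x\eta)$, where $\eta\in V'$ and $\eta^*$ is any functional vanishing on the other eigenspaces of~$t_1$. By Proposition~\ref{prop:hw}, $V'$ is the top eigenspace of $t_1$, so $\phi$ kills $J$. In view of $R_0A_0=B_0R_0$, it remains to identify the block of $R_0$ with $d_i=d_j=0$.

The matrix $R(u,v)$ preserves $d_i+d_j$, and the only earlier block with $d_i+d_j=0$ consists of $e_1\ot e_{1'}$. So our block is the Schur complement obtained from the corresponding submatrix of $R(u,v)$ by subtracting
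\[
\sum_{1<a,b<N}\rho_{a1}\rho_{11}^{-1}\rho_{1b}\;e_{ab}\ot e_{a'b'}.
\]
The corresponding submatrices of $R$, $P$, $Q$ are the matrices $R$, $P$, $Q$ for $N-2$. By \eqref{rho}, the subtraction changes only the coefficient of $Q$ in \eqref{R}, which becomes
\[
-\tau\xi v\chi\Big(1+\frac{q\tau u}{u-\xi q^2v}\Big)=-\tau\,\xi q^2v\,\frac{u-v}{u-\xi q^2v}.
\]
Since $\xi q^2$ is the value of $\xi$ for $N-2$, the block is the matrix \eqref{R} for $N-2$.
\end{proof}

We iterate this lemma by passing at each step to the submodule generated by $\ze$.

\begin{Lemma}\label{lem:cons}
The parameters of a highest weight representation satisfy
\begin{equation}\label{cons}
\la_i^\pm(u\xi q^{2i})\,\la^\pm_{i'}(u)=\la^\pm_{i+1}(u\xi q^{2i})\,\la^\pm_{(i+1)'}(u)
\end{equation}
for $1\leq i<N/2$.
\end{Lemma}

\begin{proof}
Applying Lemma~\ref{lem:red} $i-1$ times, we may assume $i=1$ and $N\geq3$. Take $\phi(x)=\ze^*(x\ze)$ and equal signs. By the triangularity of $A$ and $B$, the entry of $R(u,v)A=BR(u,v)$ in row $(1,1')$ and column $(2,2')$ is
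\[
\rho_{11}A_{11',22'}+\rho_{12}\,\la^\pm_2(u)\la^\pm_{2'}(v)=\rho_{12}\,\la^\pm_1(u)\la^\pm_{1'}(v).
\]
Divide by $\chi$ and set $u=\xi q^2v$. By \eqref{rho}, the first term disappears and $\rho_{12}/\chi$ remains nonzero.
\end{proof}

\subsection{Drinfeld polynomials}

\begin{Proposition}\label{prop:pol}
Let $V$ be a finite-dimensional highest weight representation. For each $i=1,\dots,n$ there are a sign $\varsigma_i\in\{1,-1\}$ and a polynomial $P_i(u)$ with $P_i(0)=1$ such that
\begin{equation}\label{pol}
\frac{\la^+_{a_i}(u)}{\la^+_{b_i}(u)}=\varsigma_i\,q_i^{\deg P_i}\,\frac{P_i(uq_i^{-2})}{P_i(u)}=\frac{\la^-_{a_i}(u)}{\la^-_{b_i}(u)},
\end{equation}
where the middle term is expanded in $u$ and in $u^{-1}$, respectively.
\end{Proposition}

\begin{proof}
Put $p=q_i$. If $i<n$ or the type is $D_n$, pass to the submatrices of $L^\pm(u)$ with indices $a_i,b_i$. Otherwise use Lemma~\ref{lem:red} to pass to $\spa_2$ or $\oa_3$. After renumbering, $L^\pm(u)$ have size $s+1$ and the ratio in question is $\la^\pm_1/\la^\pm_2$. Either $s=1$ and the $R$-matrix is $R^{(p)}(u,v)$, or $s=2$, $\g=\oa_3$ and $q=p^2$. From now on $r_{ab}$ refers to this $R$-matrix. Define
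\[
\begin{array}{c|cccc}
&\se&\sff&\sk&c\\ \hline
s=1&e_{12}&e_{21}&\diag[p,p^{-1}]&-1\\
s=2&e_{12}-pe_{23}&e_{21}-p^{-1}e_{32}&\diag[p^2,1,p^{-2}]&-1-p^{-2}
\end{array}
\]

\emph{Step 1: two intertwining relations.}
Put $h=p^s-p^{-s}$ and write $r_{aa}(0,u)=-ug_a$. For $s=1$ we have $g_1=\diag[p^{-1},1]$ and $g_2=\diag[1,p^{-1}]$. For $s=2$ we have $g_1=\sk^{-1}$, $g_2=1$, $g_3=\sk$, as well as $\xi=p^{-2}$ and $(\nu_1,\nu_2,\nu_3)=(p,1,p^{-1})$. In both cases $g_1^{-1}g_2=\sk$, and \eqref{six} or \eqref{entries} gives
\[
r_{21}(0,u)=hu\,g_2\se,\qquad r_{12}(w,u)=hw\,g_1\sff+O(w^2).
\]
For $s=2$ it also gives $r_{13}(w,u)=O(w^2)$. Define operators $K$, $F$, $E$ by
\[
K=t_1t_2^{-1},\qquad l^+_{21}[0]=-h\,t_2F,\qquad l^+_{12}[-1]=-h\,t_1E.
\]
By \eqref{wt}, $KE=p^2EK$ and $KF=p^{-2}FK$. As the space is finite-dimensional, $E$ and $F$ are nilpotent. Write $K\ze=\kappa\ze$, and let $L$ be either of $L^\pm(u)$.

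If $s=2$, then $Z=l^+_{13}[-1]$ acts as zero. Indeed, the coefficient of $w$ in \eqref{inter} with $(a,b)=(1,3)$ gives $(g_1\ot Z)L=L(g_3\ot Z)$. So the kernel of $Z$ is a submodule, and it contains $\ze$.

Now take the constant term of \eqref{inter} with $(a,b)=(2,1)$, and the coefficient of $w$ with $(a,b)=(1,2)$. Divide them on the left by $hu\,g_2\ot t_2$ and $h\,g_1\ot t_1$, respectively. These operators commute with $L$, and we obtain
\begin{align}
(1\ot F+\se\ot K)\,L&=L\,(\se\ot1+\sk^{-1}\ot F),\label{I}\\
(\sff\ot K^{-1}+1\ot uE)\,L&=L\,(\sk\ot uE+\sff\ot1).\label{II}
\end{align}

\emph{Step 2: exponentiation.}
Set
\[
\exp_\pm(x)=\sum_{m\geq0}x^m\prod_{j=1}^m\frac{1-p^{\pm2}}{1-p^{\pm2j}}.
\]
The $q$-binomial formula says that $\exp_\pm(x+y)=\exp_\pm(x)\exp_\pm(y)$ whenever $yx=p^{\pm2}xy$. With the summands in the order written, both sums in \eqref{I} satisfy this condition with the minus sign, and both sums in \eqref{II} satisfy it with the plus sign. All the summands are nilpotent. Exponentiate \eqref{I} and $c$ times \eqref{II}, and combine the results:
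\begin{multline}\label{exp}
\exp_+(c\,\sff\ot K^{-1})\,\big(1\ot\exp_+(cuE)\exp_-(F)\big)\,\exp_-(\se\ot K)\;L\\
=L\;\exp_+(\sk\ot cuE)\,\big(\exp_+(c\,\sff)\exp_-(\se)\ot1\big)\,\exp_-(\sk^{-1}\ot F).
\end{multline}
Let $\gamma$ be the coefficient of $e_1$ in $\exp_-(\se)e_{s+1}$. The constant $c$ was chosen so that
\begin{equation}\label{weyl}
\exp_+(c\,\sff)\exp_-(\se)\,e_{s+1}=\gamma e_1,\qquad\gamma\neq0.
\end{equation}
For $s=1$ this says $(1-e_{21})(e_1+e_2)=e_1$. For $s=2$ we have $\exp_-(\se)e_3=e_3-pe_2+(p/c)e_1$. After applying $\exp_+(c\,\sff)$, the coefficients of $e_2$ and $e_3$ are $-p+p=0$ and $1+c-c/(1+p^2)=0$.

Consider the polynomial
\[
\Pi(u)=\ze^*\big(\exp_+(cuE)\exp_-(F)\,\ze\big).
\]
Only the terms $E^mF^m$ contribute to it, and $\Pi(0)=1$. Apply \eqref{exp} to $e_{s+1}\ot\ze$ and evaluate $e_1^*\ot\ze^*$ on the result. On the left, $L$ multiplies $e_{s+1}\ot\ze$ by $\la^\pm_{s+1}(u)$, and $e_1^*\circ\sff=0$. So we get $\gamma\kappa^s\la^\pm_{s+1}(u)\Pi(u)$. On the right, by \eqref{weyl}, the operator $L$ is applied to
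\[
\gamma\,e_1\ot\exp_+(cup^sE)\exp_-(p^sF)\,\ze.
\]
By \eqref{co} we get $\gamma\la^\pm_1(u)\Pi(up^{2s})$. Therefore
\begin{equation}\label{diff}
\la^\pm_1(u)\,\Pi(up^{2s})=\kappa^s\,\la^\pm_{s+1}(u)\,\Pi(u).
\end{equation}

\emph{Step 3: the constant factor.}
Put $P_i(u)=\Pi(up^2)$ and $d=\deg P_i$. The series
\[
\psi^\pm(u)=\frac{\la^\pm_1(u)\,\Pi(up^2)}{\la^\pm_2(u)\,\Pi(u)}\in\CC[[u^{\pm1}]]
\]
have constant terms $\kappa$ and $\kappa^{-1}p^{2d}$, respectively. It suffices to show that both series are constant and that $\kappa^2=p^{2d}$; then \eqref{pol} holds with $\varsigma_i=\kappa p^{-d}$. For $s=1$, relation \eqref{diff} says $\psi^\pm(u)=\kappa$, which gives both claims.

For $s=2$, Lemma~\ref{lem:cons} gives $\la^\pm_2(u)/\la^\pm_3(u)=\la^\pm_1(up^2)/\la^\pm_2(up^2)$. So \eqref{diff} says $\psi^\pm(u)\psi^\pm(up^2)=\kappa^2$. Hence $\psi^\pm(up^4)=\psi^\pm(u)$, both series are constant, and $\kappa^4=p^{4d}$. Finally, $t_2$ is central by \eqref{wt}, and the constant term of the $(1,2)$ entry of \eqref{I} for $L=L^-(u)$ gives
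\[
\big[t_2\,l^-_{12}[0],F\big]=K-K^{-1}.
\]
Let $m$ be maximal with $F^m\ze\neq0$. Both operators in the commutator preserve the span of $\ze,F\ze,\dots,F^m\ze$. Taking the trace there gives $\sum_{j=0}^m(\kappa p^{-2j}-\kappa^{-1}p^{2j})=0$, that is, $\kappa^2=p^{2m}$. Since $\kappa^4=p^{4d}$, we have $m=d$.
\end{proof}

\section{Finite-dimensional irreducible representations}

\subsection{Fundamental representations}\label{sec:fund}

A vector has \emph{weight} $\mu\in\bigoplus_{i\leq n}\mathbb Q\ep_i$ if every $t_a$ acts on it by $q^{(\ep_a,\mu)}$. Write $\mu\geq\mu'$ if $(\mu-\mu',\ep_1+\dots+\ep_k)\geq0$ for all $k\leq n$. Then $\ep_a\geq\ep_b$ whenever $a<b$.

Call a representation of $\UX$ \emph{admissible} if it is finite-dimensional, is spanned by weight vectors, and satisfies
\begin{equation}\label{z}
L_2^\pm(u)L_1^\pm(u\xi)\,Q=z^\pm(u)\,Q
\end{equation}
for some scalar series $z^\pm(u)$. This class is closed under subquotients, tensor products and the substitutions $u\mapsto au$ with $a\in\CC^\times$.

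We will use the following standard facts.

\begin{itemize}
\item[(F1)] The matrix \eqref{R} satisfies
\[
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v),
\]
and $R(u,w)D_1R(u\xi,w)^{\mathrm t_1}D_1^{-1}$ is a scalar matrix. See \cite{B,J}; these identities are also recorded in \cite{JLMC,JLMBD}.

\item[(F2)] Finite-dimensional $\mathrm U_q(\oa_N)$-modules of type $1$ are completely reducible, and the irreducible ones $V(\mu)$ have the classical characters. They form a braided tensor category, whose braiding is the flip composed with the universal $R$-matrix $\Rc$. On a tensor product of vectors of weights $\mu,\mu'$, the operator $\Rc$ acts by $q^{(\mu,\mu')}$, up to terms whose first factor has higher weight. On a summand $V(\mu'')$ of $V(\mu)\ot V(\mu')$ we have
\[
\Rc_{21}\Rc=q^{c(\mu'')-c(\mu)-c(\mu')},\qquad c(\mu)=(\mu,\mu+2\rho),
\]
where $\rho$ is half the sum of the positive roots. On $\CC^N\ot\CC^N$, with $e_a$ of weight $\ep_a$, we have $\Rc=R$. The operators $G=PR$ and $C=PQ$ satisfy $G-G^{-1}=\tau(1-C)$. See \cite{D90,FRT} and \cite[Chapters~7 and~8]{KS}.
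\end{itemize}

\begin{Lemma}\label{lem:wedge}
Let $\g\neq\oa_4$ and $1\leq k\leq n$. Then $\ep_1+\dots+\ep_k$ is a maximal weight of some admissible representation.
\end{Lemma}

\begin{proof}
By (F1), the expansions of $L^+(u)=-a^{-1}R(u,a)$ and $L^-(u)=u^{-1}R(u,a)$ define an admissible representation $\CC^N(a)$, in which $e_{j'}$ has weight $\ep_j$. The matrix $R(1,q^2)$ is defined since $\xi q^2\neq1$. By the Yang--Baxter equation, the image of each operator $R_{j,j+1}(1,q^2)$ with $1\leq j<k$ is a submodule of
\[
\CC^N(1)\ot\CC^N(q^2)\ot\dots\ot\CC^N(q^{2k-2}).
\]
Let $W$ be the intersection of these images (the whole space if $k=1$).

Let $U$ be the span of $e_{k'},\dots,e_{1'}$. Then $U^{\ot k}$ is the sum of the weight spaces with $(\mu,\ep_1+\dots+\ep_k)\geq k$, and each $R_{j,j+1}(1,q^2)$ preserves weights. By \eqref{six}, the image of $R(1,q^2)$ on $U\ot U$ is spanned by the vectors $e_a\ot e_b-q\,e_b\ot e_a$ with $a<b$. Hence $W\cap U^{\ot k}$ is the line spanned by
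\[
\sum_{\pi\in\mathfrak S_k}(-q)^{\ell(\pi)}\,\pi(e_{k'}\ot\dots\ot e_{1'}),
\]
where $\ell(\pi)$ is the number of inversions. This vector has weight $\ep_1+\dots+\ep_k$. Any vector of $W$ of greater weight would lie in $U^{\ot k}$, so there is none.
\end{proof}

The fundamental weights not covered by this lemma are the spinor weights: $\omega_n$ in type $B_n$, and $\omega_{n-1},\omega_n$ in type $D_n$.

\begin{Lemma}\label{lem:spin}
Each spinor weight $\omega$ of $\oa_N$ is a maximal weight of some admissible representation.
\end{Lemma}

\begin{proof}
Let $S=V(\omega^*)$ be the spinor module dual to $V(\omega)$. On $\CC^N\ot S$ put $T^-=\Rc$ and $T^+=\Rc_{21}^{-1}$. We claim that
\[
L^+(u)=T^+-uT^-,\qquad L^-(u)=-u^{-1}L^+(u)
\]
is the required representation. The triangularity of $\Rc$ gives the relations on the constant terms. It also shows that the weights are the negatives of the $\mathrm U_q(\oa_N)$-weights of $S$, so $\omega$ is maximal. It remains to check \eqref{RLL} and \eqref{z} for $L(u)=L^+(u)$.

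The module $\CC^N\ot S$ is the sum of $V(\ep_1+\omega^*)$ and a spinor module. All spinor weights have the same value of $c(\cdot)$, and $c(\ep_1)=N-1$. So $M=(T^+)^{-1}T^-$ acts on the two summands by $q$ and $q^{1-N}$. The product of these numbers is $\xi$, whence
\[
M+\xi M^{-1}=\beta,\qquad \beta=q+q^{1-N}.
\]
The conjugate operator $\tilde M=T^-(T^+)^{-1}$ satisfies the same identity.

On $\CC^N\ot\CC^N\ot S$, the products $T_1^-T_2^-$ and $T_1^+T_2^+$ are the operators $\Rc$ and $\Rc_{21}^{-1}$ for the pair of modules $(\CC^N\ot\CC^N,S)$. By naturality they commute with the module maps $G$ and $C$. The map $C$ has rank one, so it factors through the trivial module. Therefore $CT_1^\pm T_2^\pm=T_1^\pm T_2^\pm C=C$. For $X=T_1^+T_2^-$ and $Y=T_1^-T_2^+$ this gives
\begin{equation}\label{CXY}
C(X+\xi Y)=C(M_2+\xi M_2^{-1})=\beta C,\qquad (\xi X+Y)C=(\xi\tilde M_1^{-1}+\tilde M_1)C=\beta C.
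\end{equation}
The braid relation gives $GY=XG$. We also have
\begin{gather*}
L_1(u)L_2(v)=T_1^+T_2^++uv\,T_1^-T_2^--vX-uY,\\
\check R:=PR(u,v)=uG-vG^{-1}+\frac{\tau(1-\xi)uv}{u-\xi v}\,C.
\end{gather*}
Relation \eqref{RLL} reads $\check RL_1(u)L_2(v)=L_1(v)L_2(u)\check R$. The terms $T_1^\pm T_2^\pm$ cancel from it. For the remaining terms, $GY=XG$ and $G-G^{-1}=\tau(1-C)$ give
\begin{align*}
&\check R(vX+uY)-(uX+vY)\check R\\
&\qquad=uv\,[G-G^{-1},X+Y]+\frac{\tau(1-\xi)uv}{u-\xi v}\big(C(vX+uY)-(uX+vY)C\big)\\
&\qquad=-\tau uv\chi\,\big(C(X+\xi Y)-(\xi X+Y)C\big).
\end{align*}
This vanishes by \eqref{CXY}. Likewise $L_1(u)L_2(u\xi)C=(1-\beta u+\xi u^2)C$, and multiplying by $P$ on the left gives \eqref{z}.
\end{proof}

\subsection{Classification results}

\begin{Theorem}[{\cite[Theorem~3.11]{JLM}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item Each finite-dimensional irreducible representation of $\UR$ is a highest weight representation. After a twist by an automorphism \eqref{twist}, there are polynomials $P_1(u),\dots,P_n(u)$ with constant term $1$ such that
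\[
\frac{\la^+_{a_i}(u)}{\la^+_{b_i}(u)}=q_i^{\deg P_i}\,\frac{P_i(uq_i^{-2})}{P_i(u)}=\frac{\la^-_{a_i}(u)}{\la^-_{b_i}(u)},\qquad i=1,\dots,n.
\]
The two equalities hold in $\CC[[u]]$ and $\CC[[u^{-1}]]$, respectively.
\item All $n$-tuples of polynomials with constant term $1$ occur.
\item The parameters satisfy \eqref{cons} for $0\leq i<N/2$, where $\la^\pm_0(u)=\la^\pm_{0'}(u)=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part~1 follows from Propositions~\ref{prop:hw} and~\ref{prop:pol} once the signs $\varsigma_i$ are removed. For this we need a twist with $\sigma_{a_i}/\sigma_{b_i}=\varsigma_i$. Take $\sigma_{n+1}=1$ and $\sigma_n=\varsigma_n$ in type $B_n$. Take $\sigma_n^2=\varsigma_n$ in type $C_n$ and $\sigma_n^2=\varsigma_{n-1}\varsigma_n$ in type $D_n$. In all types set $\sigma_i=\varsigma_i\sigma_{i+1}$ for $i<n$ and $\sigma_{a'}=\sigma_a^{-1}$.

For Part~2, fix $i$. Lemmas~\ref{lem:wedge} and~\ref{lem:spin} provide an admissible representation with maximal weight $\omega_i$. Choose an irreducible subquotient in which $\omega_i$ occurs. By Proposition~\ref{prop:hw}, its highest vector has weight at least $\omega_i$, and hence exactly $\omega_i$. Setting $u=0$ in the first equality of \eqref{pol} gives
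\[
\varsigma_j\,q_j^{\deg P_j}=q^{(\alpha_j,\omega_i)}=q_j^{\delta_{ij}}.
\]
As $q$ is not a root of unity, $\varsigma_j=1$ and $\deg P_j=\delta_{ij}$. Rescaling $u$, we obtain every tuple $(1,\dots,1,1-au,1,\dots,1)$ with $a\neq0$.

By the coproduct formula, a tensor product of highest vectors generates a highest weight representation whose parameters are the products of those of the factors. Its irreducible quotient has the same parameters. So every tuple of polynomials is realized by an admissible irreducible representation of $\UX$; for $(1,\dots,1)$ take $L^\pm(u)=1$.

It remains to achieve \eqref{unit}. Apply the left side of its entry with $a=b=N$ to $\ze$. This shows that the series in \eqref{z} are
\begin{equation}\label{zla}
z^\pm(u)=\la_1^\pm(u\xi)\,\la^\pm_{1'}(u).
\end{equation}
In particular, their constant terms are mutually inverse. Since $1+\xi^m\neq0$ for all integers $m$, the equations $f^\pm(u)f^\pm(u\xi)z^\pm(u)=1$ can be solved recursively for series $f^\pm(u)\in\CC[[u^{\pm1}]]$ with mutually inverse constant terms. The matrices $f^\pm(u)L^\pm(u)$ define an irreducible representation of $\UR$ with the same polynomials.

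Part~3 is Lemma~\ref{lem:cons} for $i\geq1$. For $i=0$ it is \eqref{zla} with $z^\pm(u)=1$.
\end{proof}

\begin{Corollary}[{\cite[Corollary~3.12]{JLM}}]
Theorem~\ref{thm:main} also holds for $\UX$, with the range $1\leq i<N/2$ in Part~3.
\end{Corollary}

\begin{proof}
In Parts~1 and~3, relation \eqref{unit} was used only for $i=0$. The representations constructed in Part~2 are representations of $\UX$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{AMR} Arnaudon D., Molev A., Ragoucy E., On the $R$-matrix realization of Yangians and their representations, \textit{Ann. Henri Poincar\'e} \textbf{7} (2006), 1269--1325.

\bibitem{B} Bazhanov V.V., Integrable quantum systems and classical Lie algebras, \textit{Comm. Math. Phys.} \textbf{113} (1987), 471--503.

\bibitem{CP91} Chari V., Pressley A., Quantum affine algebras, \textit{Comm. Math. Phys.} \textbf{142} (1991), 261--283.

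\bibitem{CP} Chari V., Pressley A., A guide to quantum groups, Cambridge University Press, Cambridge, 1994.

\bibitem{CP95} Chari V., Pressley A., Quantum affine algebras and their representations, \textit{CMS Conf. Proc.} \textbf{16} (1995), 59--78.

\bibitem{D} Drinfeld V.G., A new realization of Yangians and of quantum affine algebras, \textit{Soviet Math. Dokl.} \textbf{36} (1988), 212--216.

\bibitem{D90} Drinfeld V.G., On almost cocommutative Hopf algebras, \textit{Leningrad Math.~J.} \textbf{1} (1990), 321--342.

\bibitem{GTL} Gautam S., Toledano Laredo V., An abelian formula for the quantum Weyl group action of the coroot lattice, arXiv:2501.02365.

\bibitem{GM} Gow L., Molev A., Representations of twisted $q$-Yangians, \textit{Selecta Math. (N.S.)} \textbf{16} (2010), 439--499.

\bibitem{GI} Gradov M., Ilin A., Finite-dimensional irreducible representations of Yangians, arXiv:2610.39589.

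\bibitem{HL} Huang B., Lu K., Finite-dimensional irreducible representations of the super Yangians of types B and D, arXiv:2612.03857.

\bibitem{IKK} Isaev A.P., Karakhanyan D., Kirschner R., Orthogonal and symplectic Yangians and Yang--Baxter $R$-operators, arXiv:1511.06152.

\bibitem{J} Jimbo M., Quantum $R$ matrix for the generalized Toda system, \textit{Comm. Math. Phys.} \textbf{102} (1986), 537--547.

\bibitem{JLMC} Jing N., Liu M., Molev A., Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebra: type~$C$, \textit{J.~Math. Phys.} \textbf{61} (2020), 031701, 41~pages.

\bibitem{JLMBD} Jing N., Liu M., Molev A., Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebra: types~$B$ and~$D$, \textit{SIGMA} \textbf{16} (2020), 043, 49~pages.

\bibitem{JLM} Jing N., Liu M., Molev A., Representations of quantum affine algebras in their $R$-matrix realization, \textit{SIGMA} \textbf{16} (2020), 145, arXiv:2008.07847.

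\bibitem{KS} Klimyk A., Schm\"udgen K., Quantum groups and their representations, Springer, Berlin, 1997.

\bibitem{KRS} Kulish P.P., Reshetikhin N.Yu., Sklyanin E.K., Yang--Baxter equation and representation theory.~I, \textit{Lett. Math. Phys.} \textbf{5} (1981), 393--403.

\bibitem{MS} Maillet J.M., Sanchez de Santos J., Drinfel'd twists and algebraic Bethe ansatz, arXiv:q-alg/9612012.

\bibitem{R} Regelskis V., Algebraic Bethe ansatz for spinor R-matrices, arXiv:2108.07580.

\bibitem{RS} Reshetikhin N.Yu., Semenov-Tian-Shansky M.A., Central extensions of quantum current groups, \textit{Lett. Math. Phys.} \textbf{19} (1990), 133--142.

\bibitem{FRT} Reshetikhin N.Yu., Takhtadzhyan L.A., Faddeev L.D., Quantization of Lie groups and Lie algebras, \textit{Leningrad Math.~J.} \textbf{1} (1990), 193--225.

\bibitem{T} Tarasov V.O., Irreducible monodromy matrices for the $R$-matrix of the $XXZ$-model and local lattice quantum Hamiltonians, \textit{Theoret. and Math. Phys.} \textbf{63} (1985), 440--454.

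\end{thebibliography}
\end{document}
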